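\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\title{List replicability is not bounded by spherical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finite total concept classes with arbitrarily large list replicability number whose spherical dimension, and even $\Z/2\Z$-index, is bounded by an absolute constant. This settles a problem of Blondal, Hatami, Hatami, Lalov, and Tretiak, and shows that the Borsuk--Ulam lower bounds for replicable learning have no converse. The classes consist of the neighborhoods in a graph. We control their index through a space whose diagonal is the separated deleted join of Frick and Newman. The graph is modeled on a compact space whose dimension is large at the prime $3$ and small at the prime $2$.
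\end{abstract}

\maketitle

\section{Introduction}

A lower bound proved with the Borsuk--Ulam theorem passes through an auxiliary space with a free involution, and it is natural to ask how much is lost on the way. We study this question in learning theory. The \emph{list replicability number} $\LR(\cC)$ of a concept class $\cC\subset\{\pm1\}^V$, with $V$ finite, is the least $L$ such that an accurate learner can confine its output, with probability close to one, to $L$ hypotheses that depend only on the data distribution \cite{CMY,DPVV}. Chase, Chornomaz, Moran, and Yehudayoff~\cite{CCMY} bounded it from below with a local Borsuk--Ulam theorem.

Two invariants measure the reach of such arguments. The distributions realizable by $\cC$ form a subcomplex of the boundary of the cross-polytope,
\[
\Delta_\cC=\{\mu\in\R^V : \|\mu\|_1=1 \text{ and } \langle c,\mu\rangle=1 \text{ for some } c\in\cC\}.
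\]
\begin{itemize}
\item The \emph{spherical dimension} $\sd(\cC)$ of Chornomaz, Moran, and Waknine~\cite{CMW} is the largest $m$ for which there is an odd map $S^m\to\Delta_\cC\cap-\Delta_\cC$.
\item The \emph{index} $\ind(\cC)$, studied by Frick, Hosseini, and Vasileuski~\cite{FHV}, is the least $m$ for which there is an odd map $\Delta_\cC\cup-\Delta_\cC\to S^m$.
\end{itemize}
Both are at most linear in $\LR(\cC)$. Blondal, Hatami, Hatami, Lalov, and Tretiak \cite[Concluding remarks]{BHHLT1} left open whether, conversely, $\LR(\cC)$ is bounded by some function of $\sd(\cC)$. We show that it is not, even if $\sd$ is replaced by the larger invariant $\ind$.

\begin{theorem}\label{thm:main}
For every $n\ge1$ there are a finite set $V$ and a class $\cC\subset\{\pm1\}^V$ with the following properties:
\begin{enumerate}
\item $\LR(\cC)\ge n+1$.
\item $\sd(\cC)\le\ind(\cC)\le719$.
\item Every extremal class containing $\cC$ has VC dimension at least $n$.
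\end{enumerate}
\end{theorem}

We have not tried to optimize the constant. The closest earlier results are collected in the next statement.

\begin{theorem}[\cite{CMW,BHHLT1,BHHLT2}]\label{thm:known}
Let $\cC$ and $\cE$ be classes on a finite domain, with $\cE$ extremal. Then:
\begin{enumerate}
\item $\VC(\cC)-1\le\sd(\cC)\le\ind(\cC)\le2\LR(\cC)-1$.
\item $\VC(\cE)\le\LR(\cE)\le\VC(\cE)+1$.
\end{enumerate}
\end{theorem}

So for extremal classes all four parameters agree up to a constant factor. Sign-rank, which is at least $\LR$, was separated from the index in~\cite{BHHLT2} by bounding $\LR$ from above. That method cannot separate the index from $\LR$ itself. Since our classes have VC dimension at most $720$, Theorem~\ref{thm:main} also rules out a bound in terms of VC dimension for $\LR$, or for the dimension of an extremal completion. Such bounds were asked for in \cite{BHHLT1,CCHMY}, where exponential gaps were shown.

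We borrow the language of non-adjacent cliques from Frick and Newman~\cite{FN}. To a graph $G$ they attach the \emph{separated deleted join} $\widetilde Z(G)$, whose faces are the ordered pairs of disjoint cliques with no edge between them. Exchanging the two cliques is a free involution. The point of the construction is that faces are decided by pairs of vertices, so that one can steer the equivariant topology by choosing the graph. Frick and Newman take $G$ at random and obtain a highly connected complex. They deduce from the Borsuk--Ulam theorem that whenever the vertices are placed in a Euclidean space of low dimension, two non-adjacent cliques have intersecting convex hulls.

We steer in the other direction. Write $x\sim y$ if the vertices $x$ and $y$ are equal or adjacent, and let $A(x,y)=1$ if $x\sim y$ and $A(x,y)=-1$ otherwise. The rows of $A$ form a concept class $\cC(G)$. The complex $\widetilde Z(G)$ is the diagonal $\mu=\nu$ of the space
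\[
D(G)=\{(\mu,\nu)\in\R^V\times\R^V : \|\mu\|_1=\|\nu\|_1=1,\ \mu^{T}A\nu=1\},
\]
on which $(\mu,\nu)\mapsto(-\mu,-\nu)$ is a free involution. Call two points of the flag complex $\overline G$ \emph{distant} if their supports are disjoint and joined by no edge. Theorem~\ref{thm:main} will follow from a statement about graphs.

\begin{theorem}\label{thm:graph}
For every $n\ge1$ there is a finite graph $G$ with the following properties:
\begin{enumerate}
\item If no member of a finite open cover of $\overline G$ contains two distant points, then some $n+1$ members have a common point.
\item There is an odd map $D(G)\to S^{719}$.
\end{enumerate}
\end{theorem}

In particular, the intersection property of~\cite{FN} can hold far beyond the range in which their configuration space detects it.

\begin{corollary}\label{cor:radon}
For every $n\ge1$ there is a graph $G$ such that every map $\overline G\to\R^{n-1}$ identifies two distant points, although $\widetilde Z(G)$ admits an odd map to $S^{719}$.
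\end{corollary}

The proof has two parts. First, the index of a free involution is governed by the prime $2$, while dimension can come from any prime. Spaces whose dimension depends on the prime go back to Pontryagin, and the $3$-adic solenoid is known to pass the deleted product test for planarity~\cite{RS}. We use a theorem of Dranishnikov to obtain compacta $X$ of large dimension whose deleted products have bounded index.

Second, we must turn $X$ into a graph. Nearby points have to be adjacent and remote points non-adjacent. The difficulty lies in the pairs at intermediate distance, since a careless rule for them creates large shattered sets, and hence a large index, inside small pieces of $X$. We decide these pairs by a tree of one-dimensional tests at rapidly decreasing scales. This construction and the bound on its index are the main new ingredients.

\subsection{Organization of the paper}
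Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:graphs} we reduce Theorem~\ref{thm:main} and Corollary~\ref{cor:radon} to Theorem~\ref{thm:graph}. The compacta are built in Section~\ref{sec:compacta} and the graph in Section~\ref{sec:construction}, where we also prove part (1) of Theorem~\ref{thm:graph}. Part (2) is proved in Section~\ref{sec:index}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Maps between spaces are continuous. For a real number $a$ let $a_+=\max(a,0)$ and $a_-=\max(-a,0)$. We use the same notation for vectors. Points of $\overline G$ are probability vectors supported on cliques of $G$. The \emph{multiplicity} of a cover is the largest number of members with a common point.

A vector $\mu\in\R^V$ with $\|\mu\|_1=1$ stands for the distribution with mass $|\mu(y)|$ on the labeled example $(y,\sign\mu(y))$. The \emph{loss} of a hypothesis $h\in\{\pm1\}^V$ is the total mass of the examples it mislabels. We have $\LR(\cC)\le L$ if for all $\alpha,\beta>0$ there are a sample size and a randomized learning rule with the following property. For every $\mu\in\Delta_\cC$ there is a list of at most $L$ hypotheses, each of loss at most $\alpha$, that contains the output on an independent sample from $\mu$ with probability at least $1-\beta$. A class is \emph{extremal} if it has as many concepts as it has shattered sets.

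A \emph{compactum} is a compact metric space. A compactum has covering dimension less than $n$ if and only if it has finite open covers of multiplicity at most $n$ by sets of arbitrarily small diameter. We write $Y\tau K$ if every map from a closed subset of $Y$ to $K$ extends over $Y$. For a metrizable space $Y$ and an abelian group $R$, the inequality $\dim_RY\le k$ means $Y\tau K(R,k)$. Let $\Z_{(2)}$ be the ring of fractions with odd denominator.

\begin{theorem}[see \cite{DrSurvey} for (1)--(3) and \cite{Dydak} for (4)]\label{thm:cd}
Let $R$ be $\F_3$ or $\Z_{(2)}$ and let $Y$ be a nonempty compactum.
\begin{enumerate}
\item $\dim_RY\le\dim Y$, and the \v{C}ech cohomology $\check H^j(Y;R)$ vanishes for $j>\dim_RY$.
\item $\dim_R$ does not increase on passing to closed subsets. A metrizable space that is a countable union of compacta with $\dim_R\le k$ has $\dim_R\le k$.
\item $\dim_R([0,1]\times Y)=\dim_RY+1$ and $\dim_R(Y\times Y)\le2\dim_RY$.
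\item If $Y=Y'\cup Y''$ for arbitrary subsets $Y',Y''$, then $\dim_RY\le\dim_RY'+\dim_RY''+1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dranishnikov's splitting theorem \cite{DrMIP}, see also \cite{DrSurvey}]\label{thm:split}
Let $K$ and $L$ be countable CW complexes and let $Z$ be a compactum with $Z\tau(K*L)$. Then there is an $F_\sigma$-subset $Z'\subset Z$ with $Z'\tau K$ and $(Z\setminus Z')\tau L$.
\end{theorem}

\begin{theorem}[{\cite[Section II.5]{HMR}}]\label{thm:hasse}
Let $T$ be a simply connected CW complex of finite type. A map from a finite complex to $T$ is null-homotopic if its composition with the localization $T\to T_{(p)}$ is null-homotopic for every prime $p$.
\end{theorem}

\section{From concept classes to graphs}\label{sec:graphs}

A pair $(\mu,\nu)$ of $\ell_1$-unit vectors lies in $D(G)$ exactly when
\begin{equation}\label{eq:D}
x\sim y\iff\sign\mu(x)=\sign\nu(y)\qquad\text{for all }x\in\supp\mu,\ y\in\supp\nu .
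\end{equation}
For $\mu=\nu$ this says that the positive and negative supports of $\mu$ are cliques with no edge between them. This identifies the diagonal of $D(G)$ with $\widetilde Z(G)$.

\begin{lemma}\label{lem:toD}
For $\cC=\cC(G)$ there is an odd map $\Delta_\cC\cup-\Delta_\cC\to D(G)$.
\end{lemma}

\begin{proof}
Let $\theta=1/(2|V|)$. For $\mu\in\Delta_\cC\cup-\Delta_\cC$ put $r=A\mu$ and
\[
\mu'(x)=\sign\mu(x)\,(|\mu(x)|-\theta)_+,\qquad \nu'(y)=\sign r(y)\,(|r(y)|-1+\theta)_+ .
\]
Both vectors are continuous and odd in $\mu$. They are nonzero, because $|\mu(x)|\ge2\theta$ for some $x$ and $|r(y)|=1$ for some $y$. If $\nu'(y)\ne0$, then the points $x$ with $A(x,y)\sign\mu(x)=-\sign r(y)$ have total mass less than $\theta/2$, so none of them lies in $\supp\mu'$. Hence the normalizations of $\mu'$ and $\nu'$ satisfy~\eqref{eq:D}.
\end{proof}

The passage from a learner to an open cover in the next proof is the standard one from \cite{CMY,CCMY}.

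\begin{lemma}\label{lem:cover}
If $\LR(\cC(G))\le L$, then $\overline G$ has a finite open cover of multiplicity at most $L$ in which no member contains two distant points.
\end{lemma}

\begin{proof}
Let $\theta=1/|V|$. For $\xi\in\overline G$ put
\[
w_\xi(y)=\xi(y)-\Big(\theta-\sum_{x\sim y}\xi(x)\Big)_+,\qquad \mu_\xi=w_\xi/\|w_\xi\|_1 .
\]
On $\supp\xi$ we have $w_\xi=\xi$, so $1\le\|w_\xi\|_1\le2$. Choose $x$ with $\xi(x)\ge\theta$. If $w_\xi(y)>0$ then $x\sim y$, and if $w_\xi(y)<0$ then $x\not\sim y$. Thus $\mu_\xi$ is realizable. If $\xi'$ is distant from $\xi$, then $\mu_\xi(x)\ge\theta/2$ and $\mu_{\xi'}(x)\le-\theta/2$. So no hypothesis has loss less than $\theta/2$ for both $\mu_\xi$ and $\mu_{\xi'}$.

Take a learner for $\alpha=\theta/3$ and $\beta=1/(L+2)$. Let $U_h$ be the set of $\xi$ such that the learner outputs $h$ with probability greater than $\beta$ on a sample from $\mu_\xi$. This probability is continuous in $\xi$, so $U_h$ is open. The sets $U_h$ cover $\overline G$ because $(1-\beta)/L>\beta$. If $\xi\in U_h$, then $h$ is on the list of $\mu_\xi$. Therefore the multiplicity is at most $L$, and no $U_h$ contains two distant points.
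\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:radon} from Theorem~\ref{thm:graph}]
Let $\cC=\cC(G)$. Part (1) of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:cover}, and part (2) from Lemma~\ref{lem:toD} and the Borsuk--Ulam theorem. If $\cE\supset\cC$ is extremal, then $n+1\le\LR(\cC)\le\LR(\cE)\le\VC(\cE)+1$, which is part (3).

For the corollary, restrict the odd map on $D(G)$ to $\widetilde Z(G)$. Suppose that $f\colon\overline G\to\R^{n-1}$ identifies no two distant points. The distant pairs form a compact set, so their images are at distance at least some $r>0$. Pulling back an open cover of $f(\overline G)$ of multiplicity at most $n$ by sets of diameter less than $r$ contradicts part (1) of Theorem~\ref{thm:graph}.
\end{proof}

\section{Compacta that are thin at the prime two}\label{sec:compacta}

A \emph{difference map} on a space $Y$ is a map $g\colon Y\times Y\to\R^m$ that satisfies $g(y',y)=-g(y,y')$ and vanishes only on the diagonal.

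\begin{lemma}\label{lem:difference}
Every compactum $Y\subset\R^M$ with $\dim_{\Z_{(2)}}Y\le1$ has a difference map to $\R^8$.
\end{lemma}

\begin{proof}
We may assume that $M$ is even. Fix $r>0$ and let $W_r=\{(y,y')\in Y\times Y:\|y-y'\|\ge r\}$. We first find a map $W_r\to S^3$ that changes sign when $y$ and $y'$ are exchanged.

Let $\Omega$ be the manifold of unordered pairs of distinct points of $\R^M$, and let $B\subset\Omega$ be the image of $W_r$. It is a finite union of compacta that embed in $Y\times Y$. By Theorem~\ref{thm:cd} we have $\dim_{\Z_{(2)}}B\le2$, and so $\check H^j(B;\Z_{(2)})=0$ for $j\ge3$. By the exact coefficient sequences, the same holds with coefficients in any finite abelian $2$-group.

The direction of $y-y'$ gives a map $\Omega\to\R P^M$ that induces the double cover of $\Omega$ by ordered pairs. Let $\kappa\colon\Omega\to BS^3$ be its composition with the classifying map of the principal bundle $S^M\times_{\pm1}S^3$ over $\R P^M$. The map we want is a section of the induced principal $S^3$-bundle over $B$. So it suffices to show that $\kappa|_B$ is null-homotopic. Let $\kappa_p$ be the composition of $\kappa$ with the localization of $BS^3$ at $p$.

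For odd $p$ the reduced cohomology of $\R P^M$ with $p$-local coefficients vanishes, so $\kappa_p$ is null-homotopic on all of $\Omega$. For $p=2$, the homotopy groups $\pi_j$ of $(BS^3)_{(2)}$ are zero for $j<4$, equal to $\Z_{(2)}$ for $j=4$, and finite $2$-groups for $j>4$. Hence $[B,K(\pi_j,j)]=\check H^j(B;\pi_j)=0$ for all $j$, and $\kappa_2|_B$ lifts to every stage of the Whitehead tower. It is therefore null-homotopic, because a map from $B$ to a CW complex factors up to homotopy through a nerve of dimension at most $\dim B<\infty$. The null-homotopy extends to a compact polyhedral neighborhood $B'$ of $B$ in $\Omega$. By Theorem~\ref{thm:hasse}, $\kappa|_{B'}$ is null-homotopic, as required.

For $j\in\Z$ let $g_j\colon W_{2^{-j-1}}\to S^3$ be such a map. Let $\phi_j\colon[0,\infty)\to[0,2^{-j}]$ be continuous and positive exactly on $(2^{-j-1},2^{-j+1})$. For indices of the same parity these intervals are disjoint. Thus
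\[
g(y,y')=\Big(\sum_{j\text{ even}}\phi_j(\|y-y'\|)\,g_j(y,y'),\ \sum_{j\text{ odd}}\phi_j(\|y-y'\|)\,g_j(y,y')\Big)
\]
is a difference map.
\end{proof}

We will need difference maps on a whole sequence of projections. For $0\le t\le N$ let $\operatorname{pr}_t\colon\R^N\to\R^{N-t}$ forget the first $t$ coordinates.

\begin{theorem}\label{thm:tower}
For every $n\ge1$ and $N=3n$ there is a compactum $X\subset[0,1]^N$ with $\dim X\ge n$ such that each $\operatorname{pr}_t(X)$ has a difference map to $\R^{10}$.
\end{theorem}

\begin{proof}
Take countable models for $K=K(\Z_{(2)},1)$ and $L=K(\F_3,1)$. The only nonzero reduced integer homology group of $K$ is $\Z_{(2)}$, and those of $L$ are all $\Z/3\Z$. The tensor and torsion products of these two groups vanish. So $K*L$ is acyclic and simply connected, hence contractible, and $Z\tau(K*L)$ holds for every compactum $Z$.

Let $Y_0$ be a point. We construct compacta $Y_{j+1}\subset[0,1]^3\times Y_j$ such that $\dim_{\Z_{(2)}}Y_j\le1$ and $\dim_{\F_3}Y_j\ge j$ for all $j$. Given $Y_j$, the space $Z=[0,1]^3\times Y_j$ has $\dim_{\F_3}Z\ge j+3$. Theorem~\ref{thm:split} gives an $F_\sigma$-set $Z'$ with $\dim_{\Z_{(2)}}Z'\le1$ and $\dim_{\F_3}(Z\setminus Z')\le1$. By Theorem~\ref{thm:cd}(4) we have $\dim_{\F_3}Z'\ge j+1$. By Theorem~\ref{thm:cd}(2), some compact subset $Y_{j+1}$ of $Z'$ has both required properties.

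Put $X=Y_n$. Then $\dim X\ge\dim_{\F_3}X\ge n$. Each $\operatorname{pr}_t(X)$ lies in $[0,1]^i\times Y_j$ for some $j$ and some $i\le2$. Use ordinary subtraction on the first factor and Lemma~\ref{lem:difference} on the second.
\end{proof}

\section{Construction of the graph}\label{sec:construction}

Fix $n$ and take $X\subset[0,1]^N$ from Theorem~\ref{thm:tower}. Choose $\epsilon>0$ so that every finite open cover of $X$ by sets of $\ell_\infty$-diameter at most $2\epsilon$ has multiplicity at least $n+1$. For $x,y\in X$ let
\[
d_t(x,y)=\max_{i>t}|x_i-y_i|,
\]
with $d_N=0$. Let $g_t(x,y)\in\R^{10}$ be the value of the difference map of $\operatorname{pr}_t(X)$ at the projections of $x$ and $y$.

We build a rooted tree in depth-first order and name its nodes $1,2,3,\dots$ as they are created. The root has depth $1$ and the leaves have depth $N+1$. Each node $u$ carries two scales $\delta_u,\eta_u$ and a partition $\Pi_u$ of $X$ into finitely many nonempty, linearly ordered \emph{cells}. The \emph{rank} of a cell is its position in this order. We start from $\Pi_0=\{X\}$. When a node $u$ of depth $t$ is created, we do the following.

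\begin{enumerate}
\item \emph{Scales.} Put $\delta_1=\epsilon/2$. For $u\ge2$ choose $0<\delta_u\le\eta_{u-1}/4$ so small that, for all $0\le s\le N$ and all $y,y',z,z'\in X$,
\begin{equation}\label{eq:gap}
\begin{gathered}
d_s(y,y')\ge\eta_{u-1}/2,\quad d_s(y,z)\le4\delta_u,\quad d_s(y',z')\le4\delta_u\\
\Longrightarrow\quad\langle g_s(y,y'),g_s(z,z')\rangle>0 .
\end{gathered}
\end{equation}
This is possible by compactness and uniform continuity. Let $k_u$ be the number of cells of $\Pi_{u-1}$ and put $\eta_u=\delta_u/(4k_u)$.

\item \emph{Labels.} If $u$ is a leaf, put $\Pi_u=\Pi_{u-1}$ and do nothing more at $u$. Otherwise let $\rho_u(x)\in\{1,\dots,k_u\}$ be the rank of the cell of $x$ in $\Pi_{u-1}$, and put
\[
I_u(x)=\Big\{m\in\Z:\Big|\frac{x_t}{\delta_u}-m\Big|\le\frac12+\frac{\rho_u(x)}{4k_u}\Big\}.
\]
This set consists of one integer or two consecutive integers. Obtain $\Pi_u$ by splitting each cell of $\Pi_{u-1}$ according to the value of $I_u$. Pieces of different cells inherit the order of $\Pi_{u-1}$. Within one cell, the pieces with $|I_u|=1$ come before those with $|I_u|=2$.

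\item \emph{Children.} The node $u$ gets one child for each unordered pair of cells of $\Pi_u$, where the two cells may coincide. Children with a larger sum of ranks are created earlier. The subtree of each child is completed before the next child is created.
\end{enumerate}

By downward induction on the depth, every subtree is completed after finitely many steps. Note that $\Pi_u$ refines the partitions of all earlier nodes, not just those of its ancestors, and that $\delta_{u'}\le\eta_u/4$ whenever $u<u'$. Let $\eta$ be the last and smallest of the $\eta_u$. Fix a linear order $\preceq$ on $X$ that extends the order of the last partition. The cells of every $\Pi_u$ are then intervals. We say that $u$ \emph{separates} two points if they lie in different cells of $\Pi_u$.

\begin{definition}
The \emph{path} of a pair $\{x,y\}$ of points of $X$, possibly equal, starts at the root and moves from each inner node $u$ to the child given by the cells of $x$ and $y$ in $\Pi_u$. The pair \emph{passes the test} at $u$ if $I_u(x)\cap I_u(y)\ne\emptyset$. We write $x\sim y$ if the pair passes the test at every inner node of its path.
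\end{definition}

We will use the following observation repeatedly. Let $y\preceq y'$. The pairs $\{x,y\}$ and $\{x,y'\}$ follow the same path, with the same test results, until they reach an inner node that separates $y$ from $y'$. From that node $\{x,y'\}$ moves to an earlier child than $\{x,y\}$. In other words, larger points are compared at coarser scales.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Let $u$ be an inner node of depth $t$. If $x\preceq y$ and $|x_t-y_t|\le\eta_u$, then $I_u(x)\subset I_u(y)$. In particular, $d_0(x,y)\le\eta$ implies $x\sim y$.
\item If $x\sim y$ and $\{x,y\}$ visits a node $w$ of depth $t+1$, then $d_t(x,y)\le2\delta_w$. In particular, $x\sim y$ implies $d_0(x,y)\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The centers $x_t/\delta_u$ and $y_t/\delta_u$ differ by at most $\gamma=1/(4k_u)$. If $\rho_u(x)<\rho_u(y)$, then the radius for $y$ exceeds the radius for $x$ by at least $\gamma$, and the inclusion follows. Otherwise the two radii equal some $r\in[\frac12+\gamma,\frac34]$. If there were $m\in I_u(x)\setminus I_u(y)$ and $m'\in I_u(y)\setminus I_u(x)$, we would have $1<2r-\gamma\le|m-m'|\le2r+\gamma<2$, which is impossible for integers. So one label contains the other. If $I_u(y)\subsetneq I_u(x)$, then the cell of $y$ would precede that of $x$ in $\Pi_u$, contrary to $x\preceq y$.

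(2) For $i>t$ the pair passes the test at a node $u\ge w$ of depth $i$. The radii are at most $3/4$, so $|x_i-y_i|\le2\delta_u\le2\delta_w$.
\end{proof}

The next lemma says that neighborhoods are locally closed upwards in the order $\preceq$. It is reminiscent of the strong elimination orderings of Farber~\cite{Farber}.

\begin{lemma}\label{lem:monotone}
Let $y\preceq y'$ and $x\sim y$. Suppose that $\{x,y\}$ and $\{x,y'\}$ both visit an inner node $u$ of depth $t$, and that $\{x,y'\}$ passes the test at $u$. Let $w$ be the child of $u$ visited by $\{x,y'\}$, and let $\ell$ be the last node in the subtree of $w$. If $d_t(y,y')\le\eta_\ell/2$, then $x\sim y'$.
\end{lemma}

\begin{proof}
Let $u'$ be the last common node of the two paths. Either $u'=u$, or $u'$ lies in the subtree of $w$. Above $u'$ the two pairs have the same test results, so we are done if $u'$ is a leaf. Otherwise $\{x,y'\}$ passes the test at $u'$. For $u'=u$ this is assumed, and for $u'\ne u$ Lemma~\ref{lem:basic}(1) gives $I_{u'}(y)\subset I_{u'}(y')$.

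From $u'$ the pair $\{x,y\}$ moves to a child $w'$, and $\{x,y'\}$ moves to an earlier child. Let $s$ be an inner node below $u'$ on the path of $\{x,y'\}$, and let $i$ be its depth. Then $s<w'$ and $s\le\ell$. By Lemma~\ref{lem:basic}(2),
\[
|x_i-y'_i|\le|x_i-y_i|+|y_i-y'_i|\le2\delta_{w'}+\eta_\ell/2\le\eta_s .
\]
So $\{x,y'\}$ passes the test at $s$ by Lemma~\ref{lem:basic}(1).
\end{proof}

Choose a finite set $V\subset X$ such that every point of $X$ is at $d_0$-distance less than $\eta/2$ from $V$. Let $G$ be the graph on $V$ in which distinct points $x,y$ are adjacent if $x\sim y$.

\begin{proof}[Proof of part (1) of Theorem~\ref{thm:graph}]
For $z\in X$ let $\xi(z)$ be the probability vector proportional to $y\mapsto(\eta/2-d_0(z,y))_+$. Its support is a clique by Lemma~\ref{lem:basic}(1), so $\xi$ is a map $X\to\overline G$. If $d_0(z,z')>2\epsilon$, then the supports of $\xi(z)$ and $\xi(z')$ are more than $2\epsilon-\eta>\epsilon$ apart, and by Lemma~\ref{lem:basic}(2) these two points are distant. Hence a cover as in the theorem pulls back to an open cover of $X$ by sets of diameter at most $2\epsilon$. By the choice of $\epsilon$ its multiplicity is at least $n+1$.
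\end{proof}

\section{Bounding the index}\label{sec:index}

We now write down $720$ odd functions on $D(G)$ without a common zero. There are $N$ difference maps available, but we can afford to use only a bounded number of them at any point. The order on $V$ will tell us which ones to use.

Identify $(V,\preceq)$ with $\{1,\dots,|V|\}$. We cut each $\ell_1$-unit vector $\mu\in\R^V$ into eight consecutive \emph{blocks} of equal mass. With $\sigma_x=\sum_{x'\le x}|\mu(x')|$, put
\[
\mu^j(x)=\sign\mu(x)\cdot\operatorname{length}\Big([\sigma_{x-1},\sigma_x]\cap\big[\tfrac{j-1}8,\tfrac j8\big]\Big),\qquad j=1,\dots,8 .
\]
Each $\mu^j$ is continuous and odd in $\mu$. For $(\mu,\nu)\in D(G)$ write $P^j=\supp\mu^j$ and $Q^j=\supp\nu^j$, and let $P^j_\pm$ and $Q^j_\pm$ be their parts of either sign. If $i<j$, then $P^i\preceq P^j$ and $Q^i\preceq Q^j$, where an inequality between sets refers to all of their elements. Call $(\mu,\nu)$ \emph{balanced} if each of its sixteen blocks has coordinate sum zero. In that case each block has mass $1/16$ of either sign, so all the sets $P^j_\pm$ and $Q^j_\pm$ are nonempty.

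For an inner node $u$ of depth $t$, let $m_u(x,y)$ be the least element of $I_u(x)\cap I_u(y)$, or $0$ if there is none. For $\alpha,\beta\in\R^V$ define
\begin{align*}
T_u(\alpha,\beta)&=\sum_{x,y}\big(\alpha_+(x)\beta_+(y)-\alpha_-(x)\beta_-(y)\big)\,m_u(x,y)\in\R,\\
H_u(\beta)&=\sum_{z,z'}\beta_+(z)\beta_-(z')\,g_t(z,z')\in\R^{10}.
\end{align*}
These are continuous, and $T_u(-\alpha,-\beta)=-T_u(\alpha,\beta)$ and $H_u(-\beta)=-H_u(\beta)$.

\begin{lemma}\label{lem:detect}
Let $(\mu,\nu)\in D(G)$ be balanced, let $u$ be an inner node, and let $1\le i<k\le8$. Suppose that
\begin{itemize}
\item[(a)] $u$ separates every point of $P^i$ from every point of $P^k$, and
\item[(b)] every pair $\{x,y\}$ with $x\in P^k$ and $y\in Q^4\cup Q^5$ visits $u$.
\end{itemize}
Then $T_u(\mu^k,\nu^5)\ne0$ or $H_u(\nu^4)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:D} and (b), every pair in $P^k\times Q^5$ with equal signs passes the test at $u$.

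Suppose first that every pair in $P^k\times Q^5$ with opposite signs fails it. Let $M_\pm$ be the set of values of $m_u$ on $P^k_\pm\times Q^5_\pm$. We claim that no element of $M_-$ lies in the convex hull of $M_+$. Otherwise there are $x_1,x_2\in P^k_+$, $y_1,y_2\in Q^5_+$, $x\in P^k_-$ and $y\in Q^5_-$ with
\[
m_u(x_1,y_1)\le m_u(x,y)\le m_u(x_2,y_2).
\]
The labels $I_u(x_1)$ and $I_u(y_2)$ intersect, so their union is an interval of integers. It contains the two outer values, and hence also $m_u(x,y)$. Then $\{x_1,y\}$ or $\{x,y_2\}$ passes the test, a contradiction. The same holds with the signs exchanged, so $M_+$ lies strictly on one side of $M_-$. The positive and negative terms of $T_u(\mu^k,\nu^5)$ carry the same total weight, and so $T_u(\mu^k,\nu^5)\ne0$.

Now suppose that some pair $(x,y')\in P^k\times Q^5$ with opposite signs passes the test at $u$. Replacing $(\mu,\nu)$ by $(-\mu,-\nu)$ if necessary, assume that $x\in P^k_+$ and $y'\in Q^5_-$. Let $t$ be the depth of $u$, let $w$ be the child of $u$ visited by $\{x,y'\}$, and let $\ell$ be the last node in the subtree of $w$. Pick $y\in Q^4_+$. Then $y\preceq y'$, $x\sim y$ and $x\not\sim y'$. Lemma~\ref{lem:monotone} therefore gives
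\begin{equation}\label{eq:far}
d_t(y,y')>\eta_\ell/2 .
\end{equation}

Let $z\in Q^4\cup\{y'\}$ and $f\in P^i$. By (b), and since $z\preceq y'$, the pair $\{x,z\}$ visits $w$ or a later child of $u$. By (a), the path of $\{f,z\}$ leaves that of $\{x,z\}$ at $u$ or above, and since $f\prec x$ it moves to a later child. So the node of depth $t+1$ on the path of $\{f,z\}$ is at least $\ell+1$. If $f$ and $z$ have the same sign, then $f\sim z$, and Lemma~\ref{lem:basic}(2) gives $d_t(f,z)\le2\delta_{\ell+1}$.

Since $P^i$ contains points of both signs, each of the sets $Q^4_+$ and $Q^4_-\cup\{y'\}$ has $d_t$-diameter at most $4\delta_{\ell+1}$. By \eqref{eq:far} and condition \eqref{eq:gap} for the node $\ell+1$,
\[
\langle g_t(y,y'),g_t(z,z')\rangle>0\qquad\text{for all }z\in Q^4_+,\ z'\in Q^4_- .
\]
Hence $\langle g_t(y,y'),H_u(\nu^4)\rangle>0$.
\end{proof}

It remains to locate a node as in Lemma~\ref{lem:detect} from a bounded amount of data. For a quadruple $q=(a,a',b,b')\in V^4$, let $v(q)$ be the first inner node on the path of $\{a,b\}$ that separates $a$ from $a'$ or $b$ from $b'$. If there is no such node, let $v(q)$ be the root. Let $p(q)$ be the parent of $v(q)$, or the root if $v(q)$ is the root.

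\begin{lemma}\label{lem:locate}
Let $(\mu,\nu)\in D(G)$ be balanced, and let $q=(a,a',b,b')$ satisfy
\begin{equation}\label{eq:cuts}
P^2\preceq a\preceq P^4\cup P^5\preceq a'\preceq P^7,\qquad Q^2\preceq b\preceq Q^4\cup Q^5\preceq b'\preceq Q^7 .
\end{equation}
Then, possibly after exchanging $\mu$ and $\nu$, conditions \textup{(a)} and \textup{(b)} of Lemma~\ref{lem:detect} hold for $(u,i,k)=(v(q),2,7)$ or for $(u,i,k)=(p(q),1,8)$.
\end{lemma}

\begin{proof}
Write $v=v(q)$ and $p=p(q)$. Suppose that no inner node on the path of $\{a,b\}$ separates $a$ from $a'$ or $b$ from $b'$. Then all pairs in $P^4\times Q^4$ have the same path and the same test results, contradicting \eqref{eq:D}. So $v$ does separate one of the two pairs. The definition of $v$ is symmetric in $(a,a')$ and $(b,b')$, so we may assume that $v$ separates $a$ from $a'$. Put $J=Q^4\cup Q^5$. Unless $v$ is the root, $J\cup\{b\}$ lies in one cell of $\Pi_p$.

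Suppose first that $v$ is the root or that $P^2\cup P^7$ lies in one cell of $\Pi_p$. In the latter case that cell also contains $a$. Either way, every pair in $P^7\times J$ follows the path of $\{a,b\}$ down to $v$. Moreover $v$ separates $P^2$ from $P^7$, because it separates $a$ from $a'$. So $(v,2,7)$ works.

Otherwise $v$ is not the root and $p$ separates two points of $P^2\cup P^7$. Then $p$ separates every point of $P^1$ from every point of $P^8$. Suppose that some pair $\{x,y\}$ with $x\in P^8$ and $y\in J$ does not visit $p$. The pair $\{a,y\}$ visits $p$, and $a\preceq x$. So the path of $\{x,y\}$ leaves that of $\{a,y\}$ above $p$ and moves to an earlier child. Consequently all of its nodes were created before $p$, and none of them separates two points of $J$. It follows that $x\sim z$ holds for all $z\in J$ or for none. This contradicts \eqref{eq:D}, since $J$ contains points of both signs. So $(p,1,8)$ works.
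\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:graph}]
For $q\in V^4$ define odd maps
\begin{align*}
\Psi_q(\mu,\nu)&=\big(T_{v(q)}(\mu^7,\nu^5),\ H_{v(q)}(\nu^4),\ T_{p(q)}(\mu^8,\nu^5),\ H_{p(q)}(\nu^4)\big)\in\R^{22},\\
\Phi_q(\mu,\nu)&=\big(\Psi_q(\mu,\nu),\Psi_q(\nu,\mu)\big)\in\R^{44}.
\end{align*}
By Lemmas~\ref{lem:detect} and~\ref{lem:locate}, $\Phi_q$ does not vanish at balanced pairs that satisfy~\eqref{eq:cuts}.

We choose $q$ by a partition of unity. The center $c_j(\mu)=8\sum_x x\,|\mu^j(x)|$ of a block is continuous and even in $\mu$. Put $\lambda(s)=(1-|s|)_+$ and
\[
\omega_q(\mu,\nu)=\lambda(a-c_3(\mu))\,\lambda(a'-c_6(\mu))\,\lambda(b-c_3(\nu))\,\lambda(b'-c_6(\nu)).
\]
An integer at distance less than $1$ from the center of a block lies weakly between the least and the greatest element of its support. So $\omega_q(\mu,\nu)>0$ implies~\eqref{eq:cuts}. At each point of $D(G)$ some $\omega_q$ is positive, and each of the $16$ residue classes $e\in(\Z/2\Z)^4$ contains at most one such $q$.

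Consider the odd map $D(G)\to\R^{16}\times(\R^{44})^{16}=\R^{720}$ whose components are the coordinate sums of the sixteen blocks and the sixteen vectors
\[
\sum_{q\equiv e\ (\mathrm{mod}\ 2)}\omega_q\,\Phi_q .
\]
If $(\mu,\nu)$ is not balanced, then one of the first sixteen components is nonzero. If it is balanced, choose $q$ with $\omega_q(\mu,\nu)>0$. The vector belonging to the residue class of $q$ equals $\omega_q\Phi_q\ne0$. So the map has no zero, and normalizing it gives an odd map $D(G)\to S^{719}$.
\end{proof}

\section{The remaining primes}\label{sec:open}

In our examples the list replicability number is large because of cohomology with coefficients in $\F_3$, and any other odd prime would serve equally well. So Theorem~\ref{thm:main} shows that involutions do not suffice, but it does not exclude a characterization of $\LR$ by cyclic symmetries of all prime orders. Our argument also gives no explicit bound on $|V|$, since the scales in \eqref{eq:gap} come from compactness. We end with three questions.

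\begin{itemize}
\item For a prime $p$, the group $\Z/p\Z$ acts freely on the space of $p$-tuples of realizable distributions that admit no common hypothesis of zero loss. If the index of this action is at most $kp$ for every $p$, is $\LR(\cC)$ bounded in terms of $k$?
\item How fast can $\LR(\cC)$ grow with $|V|$ among classes of bounded index?
\item What is the least $m$ for which classes of spherical dimension $m$ have unbounded list replicability number?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BHHLT1} A. Blondal, H. Hatami, P. Hatami, C. Lalov, and S. Tretiak, \emph{Simplicial covering dimension of extremal concept classes}, arXiv:2511.11819.

\bibitem{BHHLT2} A. Blondal, H. Hatami, P. Hatami, C. Lalov, and S. Tretiak, \emph{Sign-rank, index, and list replicability: connections and separations}, arXiv:2606.18236.

\bibitem{CCHMY} Z. Chase, B. Chornomaz, S. Hanneke, S. Moran, and A. Yehudayoff, \emph{Dual VC dimension obstructs sample compression by embeddings}, arXiv:2405.17120.

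\bibitem{CCMY} Z. Chase, B. Chornomaz, S. Moran, and A. Yehudayoff, \emph{Local Borsuk--Ulam, stability, and replicability}, STOC 2024.

\bibitem{CMY} Z. Chase, S. Moran, and A. Yehudayoff, \emph{Stability and replicability in learning}, FOCS 2023.

\bibitem{CMW} B. Chornomaz, S. Moran, and T. Waknine, \emph{Spherical dimension}, arXiv:2503.10240.

\bibitem{DPVV} P. Dixon, A. Pavan, J. Vander Woude, and N. V. Vinodchandran, \emph{List and certificate complexities in replicable learning}, NeurIPS 2023.

\bibitem{DrMIP} A. N. Dranishnikov, \emph{On the mapping intersection problem}, Pacific J. Math. \textbf{173} (1996), 403--412.

\bibitem{DrSurvey} A. N. Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions \textbf{6} (2001).

\bibitem{Dydak} J. Dydak, \emph{Cohomological dimension and metrizable spaces. II}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1647--1661.

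\bibitem{Farber} M. Farber, \emph{Characterizations of strongly chordal graphs}, Discrete Math. \textbf{43} (1983), 173--189.

\bibitem{FHV} F. Frick, K. Hosseini, and A. Vasileuski, \emph{A $\Z_2$-topological framework for sign-rank lower bounds}, arXiv:2604.01510.

\bibitem{FN} F. Frick and A. Newman, \emph{Random complexes with free involution}, arXiv preprint, October 2022.

\bibitem{HMR} P. Hilton, G. Mislin, and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{RS} D. Repov\v{s} and A. B. Skopenkov, \emph{A deleted product criterion for approximability of maps by embeddings}, Topology Appl. \textbf{87} (1998), 1--19.

\end{thebibliography}

\end{document}
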